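\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\e{\mathbf e}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\Sch{\mathcal S}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{The $C^*$-algebras of nilpotent Lie groups and of finitely generated nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one closed formula, valid for every simply connected nilpotent Lie group, which recovers a Fourier transform along a convergent sequence of representations from its values on the limit set. It characterises the group $C^*$-algebra as an algebra of operator fields. For finitely generated nilpotent groups we obtain a similar characterisation, with an almost optimal rate of convergence.
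\end{abstract}

\section{Introduction and notation}

Let $G$ be a connected, simply connected nilpotent Lie group. The Fourier transform $\hat a(\pi)=\pi(a)$ embeds $C^*(G)$ into the bounded fields of compact operators over the dual space $\widehat G$. The problem of finding its image (see \cite{LiRo,BBL}) is difficult because $\widehat G$ is not Hausdorff. A sequence $(\pi_k)$ may have a large limit set $L$, and one has to say how $\pi_k(a)$ is determined, asymptotically and in operator norm, by $\hat a|_L$. Maps which do this are called \emph{norm controls}.

Ludwig and Turowska \cite{LT} constructed them from coherent states for the Heisenberg groups and the thread-like groups. Explicit constructions followed for the groups of dimension at most six \cite{LR,RL} and for two-step groups \cite{GL}. Each depends on a detailed study of the way in which coadjoint orbits degenerate. For arbitrary $G$, Belti\c t\u a, Belti\c t\u a and Ludwig \cite{BBL} proved that norm controls exist. Their maps come from the Choi--Effros lifting theorem \cite{CE}, which does not compute them.

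We show that a single formula gives the norm controls for all $G$ and all sequences. Let $\Delta$ be a left invariant Laplacian on $G$ and let $K_\ve$ be the convolution kernel of $(\ve+\Delta)^{-N}$, where $N$ is a large integer depending only on $G$. Let $\mu$ be a measure on $L$ which satisfies two elementary conditions of size (Definition~\ref{adm}). For a bounded field $A$ on $L$ and a representation $\pi$ put
$$\Psi(A)=\int_L\int_G K_\ve(g)\,\tr\big(A(\sigma)\sigma(g)^{-1}\big)\,\pi(g)\,dg\,d\mu(\sigma),\qquad M=\Psi(1),$$
$$\nu_{\ve,\pi}(A)=\int_1^\infty (t+M)^{-1}\,\Psi(A)\,(t+M)^{-1}\,dt .$$
The first integral is made precise in Definition~\ref{defnu}. We prove that, for \emph{any} sequence $\ve_k\to0$,
$$\lim_{k\to\infty}\|\pi_k(a)-\nu_{\ve_k,\pi_k}(\hat a|_L)\|=0,\qquad a\in C^*(G)$$
(Theorem~\ref{control}), and that this condition characterises the Fourier transforms among all bounded Borel fields of compact operators (Theorem~\ref{main}). No classification of convergent sequences is needed. For $G=\R^n$ the formula is a regularised form of Shepard's interpolation by inverse powers of the distance \cite{Sh}. In general the Laplacian in $\bar\sigma\otimes\pi$ plays the role of the squared distance from $\sigma$ to $\pi$. The way of dividing $\Psi(A)$ by $M$, through the derivative of the operator logarithm, has been used in quantum information theory \cite{BT}. Its role here is explained by Lemma~\ref{normalise}.

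The second part of the paper treats finitely generated nilpotent groups $\Gamma$, which are in general not of type I. Suppose that two representations satisfy $\|\pi(f)\|\le\|\sigma(f)\|+\frac12\|f\|$ for all $f$ supported in the ball of radius $R$. We show that, for every $\theta<1$, $\pi$ embeds into a multiple of $\sigma$ with an error $O(R^{-\theta})$ on the generators. Conversely, a small enough error of order $1/R$ implies the hypothesis (Theorem~\ref{rate}). This gives a quantitative form of Voiculescu's theorem \cite{V}, uniform over all representations of $\Gamma$, and a description of $C^*(\Gamma)$ by operator fields (Theorem~\ref{discrete}). H\"older estimates of this kind were known for rotation algebras \cite{HR} and noncommutative tori \cite{Ga,GS}, where they hold without any loss in the exponent.

We use the following notation. The Hilbert space of a unitary representation $\pi$ is $\H_\pi$, and $\bar\pi$ is the conjugate representation. An unmarked norm is a Hilbert space norm, an operator norm or a $C^*$-norm, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. For a field $A$ and a set $F$ we put $\|A\|_F=\sup_{\sigma\in F}\|A(\sigma)\|$, which is $0$ if $F$ is empty. The Schwartz space of $G$ is $\Sch(G)$. The letters $C$, $c$ denote positive constants which may change from line to line.

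\bigskip
\noindent{\bf Keywords.} Nilpotent group, group $C^*$-algebra, Fourier transform, operator field, norm control.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 22D25, 22E27, 43A30, 46L05.

\section{The $C^*$-algebra of a nilpotent Lie group $G$}

Let $\g$ be the Lie algebra of $G$. Fix a basis $X_1,\dots,X_n$ with $[\g,X_j]\subset\g_{j-1}:=\mathrm{span}\{X_i:i<j\}$. It determines Euclidean norms on $\g$ and $\g^*$ and, through exponential coordinates, a Haar measure on $G$. Hilbert spaces in this section are separable.

\subsection{The unitary dual of $G$}

We recall some facts from Kirillov theory; see \cite{CG,P1}. For $\ell\in\g^*$, with stabiliser $\g(\ell)$, let $\e(\ell)=\{j:X_j\notin\g(\ell)+\g_{j-1}\}$. This set has an even number $2d$ of elements. The sets
$$\Sigma_\e=\{\ell\in\g^*:\ \e(\ell)=\e,\ \ \ell(X_j)=0\text{ for }j\in\e\}$$
together meet every coadjoint orbit exactly once. We identify their union with $\widehat G$, as a Borel space, by $\ell\mapsto\pi_\ell$. We realise $\pi_\ell$ on $\H_\ell=L^2(\R^d)$, in a way which is Borel in $\ell$, and fix an orthonormal basis $(u_i)$ of each space $L^2(\R^d)$. Let
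$$\Pf(\ell)=\big|\det\big(\ell([X_i,X_j])\big)_{i,j\in\e(\ell)}\big|^{1/2}>0,$$
with $\Pf(\ell)=1$ for characters. For $\ell\in\Sigma_\e$ the character formula reads
\begin{equation}\label{char}
\Pf(\ell)\tr\pi_\ell(F)=(2\pi)^{-d}\int_{\R^\e}\widetilde F(Q(\ell,y))\,dy,\qquad F\in\Sch(G),
\end{equation}
where $\widetilde F(\eta)=\int_\g F(\exp X)e^{i\eta(X)}dX$. Here $Q(\ell,\cdot)$ is the polynomial parametrisation of the orbit of $\ell$ for which $Q(\ell,y)(X_j)=y_j$, $j\in\e$. Its degree is bounded in terms of $G$. Its coefficients are non-singular rational functions, and so locally Lipschitz functions, of $\ell\in\Sigma_\e$.

Let $\g_\e=\mathrm{span}\{X_j:j\in\e\}$. Pedersen's orthogonality relations \cite{P2} state that for $\ell\in\Sigma_\e$
\begin{equation}\label{orth}
\Pf(\ell)\Big\|\int_{\g_\e}\beta(X)\pi_\ell(\exp X)\,dX\Big\|_{HS}^2=(2\pi)^d\int_{\g_\e}|\beta(X)|^2dX .
\end{equation}
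This holds for Schwartz functions $\beta$, hence for all $\beta\in L^1\cap L^2$.

\subsection{The topology of $\widehat G$}

We call a sequence in $\widehat G$ \emph{properly convergent} if each of its cluster points is a limit. Its limit set is closed, and we allow it to be empty. Every sequence has a properly convergent subsequence, by a diagonal argument over a countable base. The sets $\{\pi:\|\pi(a)\|\ge c\}$ are quasi-compact \cite[3.3.7]{Di}. Hence, if a closed set $L$ contains all cluster points of $(\pi_k)$, then
\begin{equation}\label{fell}
\limsup_k\|\pi_k(a)\|\le\|\hat a\|_L,\qquad a\in C^*(G).
\end{equation}

The next lemma is a converse. The use of a minimal closed set is borrowed from Ransford's proof of the Stone--Weierstrass theorem \cite{Ran}.

\begin{lemma}\label{crit}
Let $A$ be a bounded field of compact operators on $\widehat G$. Suppose that
\begin{equation}\label{dini}
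\limsup_k\|A(\pi_k)-\pi_k(a)\|\le\|A-\hat a\|_L
\end{equation}
for all $a\in C^*(G)$ and every properly convergent sequence $(\pi_k)$ with limit set $L$. Then $A$ is the Fourier transform of an element of $C^*(G)$.
\end{lemma}

\begin{proof}
Passing to subsequences, we get (\ref{dini}) for any sequence and any closed set $L$ containing its cluster points. For closed $F$ let $d(F)=\inf_a\|A-\hat a\|_F$, and suppose that $d:=d(\widehat G)>0$.

Let $(F_k)$ be a decreasing sequence of closed sets with $d(F_k)=d$. Given $a$, choose $\pi_k\in F_k$ with $\|A(\pi_k)-\pi_k(a)\|>d-1/k$. Then (\ref{dini}) shows that $d(\bigcap F_k)=d$. By second countability and Zorn's lemma there is a minimal closed set $F$ with $d(F)=d$.

The quotient of $C^*(G)$ with spectrum $F$ is liminal. It therefore has an ideal $J$ whose spectrum $U$ is non-empty and Hausdorff \cite[4.4.5]{Di}. Put $F'=F\setminus U$. By minimality we may assume, after subtracting a Fourier transform from $A$, that $\|A\|_{F'}<d'$ for some $d'<d$.

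For $\sigma\in U$ choose $j_\sigma\in J$ with $\sigma(j_\sigma)=A(\sigma)$. A sequence in $U$ which tends to $\sigma$ has its cluster points in the closed set $F'\cup\{\sigma\}$. By (\ref{dini}), $\|A(\pi)-\pi(j_\sigma)\|<d'$ for $\pi$ in a neighbourhood $U_\sigma$ of $\sigma$ in $U$. Also by (\ref{dini}), every sequence in $Z=\{\pi\in U:\|A(\pi)\|\ge d'\}$ has a cluster point in $U$, so $Z$ is relatively compact in $U$. Choose finitely many functions $\chi_i\ge0$ in $C_c(U)$, supported in sets $U_{\sigma_i}$, with $\sum\chi_i\le1$ and with equality on $Z$. Then $j=\sum\chi_ij_{\sigma_i}$ belongs to $J$ and $\|A-\hat j\|_F\le d'$. This contradicts $d(F)=d$.
\end{proof}

\subsection{The Laplacian in tensor products}

Let $\Delta=-\sum X_j^2$ and let $h_t$ be its heat kernel, so that $\tau(h_t)=e^{-t\tau(\Delta)}$ for every unitary representation $\tau$. We need two standard facts.
\begin{itemize}
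\item[(H1)] $h_t\in\Sch(G)$, and for each continuous seminorm $p$ on $\Sch(G)$ there is a $c$ with $p(h_t)=O(t^c+t^{-c})$.
\item[(H2)] $\|\tau(X_{i_1}\cdots X_{i_j})w\|\le C_j\|\tau(\Delta)^{j/2}w\|$ for all $\tau$ and all smooth vectors $w$.
\end{itemize}
To see them, write $G$ as a quotient of a free nilpotent Lie group on $n$ generators, so that $\Delta$ lifts to the homogeneous sub-Laplacian. The heat kernels of the latter are the dilates of one Schwartz function \cite{FS}, and $h_t$ is obtained by integrating along the fibres. This gives (H1). For the regular representation of the free group, (H2) follows from \cite[Section~4]{F} and homogeneity. It says that a certain element $z$ of the enveloping algebra satisfies $f^**z*f\ge0$ in the reduced $C^*$-algebra for all test functions $f$. By amenability it then holds in every representation.

\begin{lemma}\label{sobolev}
Let $N\ge1$ be an integer and let $B\subset G$ be compact. There is a constant $C$ such that for all $\tau$, $v\in\H_\tau$, $g\in B$ and $\ve>0$, with $D=\tau(\Delta)$,
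$$\|(\ve+D)^{-N/2}\tau(g)v\|+\|(\ve+D)^{-(N+1)/2}(\tau(g)-1)v\|\le C\|(\ve+D)^{-N/2}v\| .$$
\end{lemma}

\begin{proof}
For smooth $w$ let $|w|_j=\|(\ve+D)^{j/2}w\|$. By (H2) and the identity $\|D^{1/2}w\|^2=\sum\|\tau(X_i)w\|^2$, this norm is equivalent, uniformly in $\ve$ and $\tau$, to
$$\sum_{r\le j}\ve^{(j-r)/2}\sum_{i_1,\dots,i_r}\|\tau(X_{i_1}\cdots X_{i_r})w\| .$$
Hence $|\tau(X)w|_N\le C|X|\,|w|_{N+1}$. Since $\mathrm{Ad}(g)$ preserves the span of the words of length $r$, we also have $|\tau(g)w|_N\le C|w|_N$ for $g$ in any compact set. The formula $\tau(\exp X)w-w=\int_0^1\tau(\exp sX)\tau(X)w\,ds$ now gives $|(\tau(g)-1)w|_N\le C|w|_{N+1}$ on compact sets. The lemma follows by applying these two estimates to $g^{-1}$ and taking adjoints.
\end{proof}

Given a representation $\pi$ of $G$, we write
$$\tau_\ell=\bar\pi_\ell\otimes\pi,\qquad D_\ell=\tau_\ell(\Delta).$$
We shall estimate partial traces of functions of $D_\ell$, first from above and then from below.

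\begin{lemma}\label{upper}
There are a continuous seminorm $p$ on $\Sch(G)$, an integer $q$ and a constant $C$ such that for all $\pi$, $\ell$, $F\in\Sch(G)$ and $\xi\in\H_\pi$
$$\Pf(\ell)\sum_i\|\tau_\ell(F)(\bar u_i\otimes\xi)\|^2\le p(F)^2\|\xi\|^2,\qquad
\Pf(\ell)\sum_i\|(1+D_\ell)^{-q}(\bar u_i\otimes\xi)\|^2\le C\|\xi\|^2 .$$
In particular $\Pf(\ell)\|\pi_\ell(F)\|_{HS}^2\le p(F)^2$. On functions supported in a fixed compact set, $p$ is dominated by the supremum norm.
\end{lemma}

\begin{proof}
Let $\ell\in\Sigma_\e$ and $\g'_\e=\mathrm{span}\{X_j:j\notin\e\}$. The map $(Y,X)\mapsto\exp Y\exp X$ from $\g'_\e\times\g_\e$ to $G$ is unipotent triangular in exponential coordinates. It is therefore a polynomial diffeomorphism with Jacobian $1$, and
$$\tau_\ell(F)=\int_{\g_\e'}\tau_\ell(\exp Y)\,T_Y\,dY,\qquad T_Y=\int_{\g_\e}F(\exp Y\exp X)\,\tau_\ell(\exp X)\,dX .$$
Expand $\pi(\exp X)\xi$ in an orthonormal basis of $\H_\pi$ and apply (\ref{orth}) to each component. This gives
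$$\Pf(\ell)\sum_i\|T_Y(\bar u_i\otimes\xi)\|^2=(2\pi)^d\|\xi\|^2\int_{\g_\e}|F(\exp Y\exp X)|^2dX .$$
By Minkowski's inequality the first estimate holds with
$$p(F)=(2\pi)^{n/4}\max_\e\int_{\g'_\e}\Big(\int_{\g_\e}|F(\exp Y\exp X)|^2dX\Big)^{1/2}dY .$$
For $F=h_t$ its left hand side is at most $Ct^{-2c}\|\xi\|^2$ when $t\le1$, by (H1), and it decreases with $t$. The second estimate follows for $q>c$, by Minkowski's inequality, from
$$(1+D_\ell)^{-q}=\frac1{(q-1)!}\int_0^\infty t^{q-1}e^{-t}\,\tau_\ell(h_t)\,dt.\qedhere$$
\end{proof}

\begin{lemma}\label{lower}
There is a number $b>0$, depending only on $G$ and the chosen basis, with the following property. Let $\ell_0\in\Sigma_\e$, let $\pi=\pi_{\ell_0}$ and let $\xi\in\H_\pi$ be a smooth unit vector. Then for all large $R$
$$\theta_R(\ell):=\Pf(\ell)\sum_i\langle e^{-RD_\ell}(\bar u_i\otimes\xi),\bar u_i\otimes\xi\rangle\ge R^{-b}\qquad\text{if }\ell\in\Sigma_\e,\ |\ell-\ell_0|\le R^{-b}.$$
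\end{lemma}

\begin{proof}
The constants $C$, $c$ below may depend on $\ell_0$ and $\xi$, but the exponents do not.

First let $\ell=\ell_0$ and write $D=D_{\ell_0}$. We identify $\bar\H_\pi\otimes\H_\pi$ with the Hilbert--Schmidt operators on $\H_\pi$, on which $G$ acts by conjugation. Then $\sum_i|\langle T,\bar u_i\otimes\xi\rangle|^2=\|T^*\xi\|^2$. Take $f\ge0$ in $C_c^\infty(\R^n)$ with integral $1$. Put $a=n(n+1)/2$ and
$$f_R\big(\exp\textstyle\sum x_jX_j\big)=R^af(Rx_1,R^2x_2,\dots,R^nx_n),\qquad T_R=\pi(f_R).$$
Then $T_R^*\xi\to\xi$ as $R\to\infty$. The vector fields of the conjugation action are linear combinations of the fields $x_j\partial_i$ with $i<j$, and $x_j\partial_if_R=R^{i-j}(x_j\partial_if)_R$. Lemma~\ref{upper} therefore gives $\|D^kT_R\|_{HS}\le C_kR^{a-2k}$ for $k\ge0$ and $R\ge1$.

Let $S_R=1_{[0,1/R]}(D)T_R$. Taking $k=a+1$, we get $\|T_R-S_R\|_{HS}\le R^k\|D^kT_R\|_{HS}\to0$. So for large $R$
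$$\tfrac12\le\|S_R^*\xi\|^2\le\|S_R\|_{HS}^2\sum_i\|1_{[0,1/R]}(D)(\bar u_i\otimes\xi)\|^2\le CR^{2a}\,\theta_R(\ell_0).$$

Now let $\ell$ vary in $\Sigma_\e$. With $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ and $F=h_R\bar\varphi$ we have $\theta_R(\ell)=\Pf(\ell)\tr\pi_\ell(F)$. For $\ell$ near $\ell_0$,
$$|Q(\ell,y)-Q(\ell_0,y)|\le C|\ell-\ell_0|(1+|y|)^r,$$
where $r$ bounds the degree of $Q$. Every point of the segment from $Q(\ell,y)$ to $Q(\ell_0,y)$ has the coordinates $y_j$, $j\in\e$, and so has norm at least $|y|$. Thus (\ref{char}) gives
$$|\theta_R(\ell)-\theta_R(\ell_0)|\le C|\ell-\ell_0|\,\sup_\eta\,(1+|\eta|)^{r+n+1}|\nabla\widetilde F(\eta)| .$$
All left invariant derivatives of $\varphi$ are bounded. By (H1) the supremum is therefore at most $CR^{b'}$, with $b'\ge0$ independent of $\ell_0$ and $\xi$. We may take $b=2a+b'+1$.
\end{proof}

For the rest of this section we fix an integer $N$ with $N\ge2q$ and $N>(n+2)b$. The kernel of $(\ve+\Delta)^{-N}$ is
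$$K_\ve=\frac1{(N-1)!}\int_0^\infty t^{N-1}e^{-\ve t}h_t\,dt\ \in L^1(G).$$

\subsection{A $C^*$-condition}

\begin{definition}\label{adm}
Let $L\subset\widehat G$ be closed. A measure $d\mu=\Pf(\ell)\,dm(\ell)$ on $L$ is \emph{admissible} if $m$ is a finite Borel measure and, for every $\e$ and every $\ell_0\in L\cap\Sigma_\e$,
$$\liminf_{r\to0}\ r^{-n-1}\,m\big(\{\ell\in L\cap\Sigma_\e:|\ell-\ell_0|\le r\}\big)>0 .$$
\end{definition}

Every closed set carries such a measure. For each $\e$ and each $j\ge1$, take a maximal $2^{-j}$-separated subset of $\{\ell\in L\cap\Sigma_\e:|\ell|\le j\}$. It has $O(j^n2^{jn})$ points, and we give each of them the $m$-mass $j^{-n-2}2^{-jn}$.

\begin{definition}\label{defnu}
Let $\mu$ be admissible on $L$, let $\pi$ be a representation of $G$ and let $\ve>0$. Put $\E=\int_L^\oplus\H_\ell\otimes\bar\H_\ell\otimes\H_\pi\,d\mu(\ell)$ and define $W=W_{\ve,\pi}:\H_\pi\to\E$ by
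$$(W\xi)(\ell)=\sum_iu_i\otimes(\ve+D_\ell)^{-N/2}(\bar u_i\otimes\xi).$$
This operator is bounded by Lemma~\ref{upper}. A bounded Borel field $A$ on $L$ acts on the first tensor factor of $\E$. We set
$$\Psi(A)=W^*AW,\qquad M=W^*W,\qquad\nu_{\ve,\pi}(A)=\int_1^\infty(t+M)^{-1}\Psi(A)(t+M)^{-1}dt .$$
\end{definition}

The map $\nu_{\ve,\pi}$ is completely positive. It is a contraction, since $\nu_{\ve,\pi}(1)=M(1+M)^{-1}$. For $L=\emptyset$ it is zero. We shall often use the identity
\begin{equation}\label{move}
(AW\xi)(\ell)=\sum_iu_i\otimes(\ve+D_\ell)^{-N/2}\big(\overline{A(\ell)^*u_i}\otimes\xi\big).
\end{equation}
It yields
$$\langle\Psi(A)\xi,\eta\rangle=\int_L\sum_i\int_GK_\ve(g)\,\langle A(\ell)\pi_\ell(g)^{-1}u_i,u_i\rangle\,\langle\pi(g)\xi,\eta\rangle\,dg\,d\mu(\ell),$$
which is the formula of the introduction.

Let $\rho(g)$ be the operator on $\E$ given by the field $(\pi_\ell(g))_\ell$, and put $W_g=\rho(g)^{-1}W\pi(g)$. For $\delta>0$ let $\Pi_\delta$ be the projection on $\E$ given by $1_{[0,\delta]}(D_\ell)$ on the last two factors. It commutes with $\rho$. We show first that $W$ almost intertwines $\pi$ and $\rho$ where it is large, and then that it is large near $L$.

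\begin{proposition}\label{slow}
Let $B\subset G$ be compact. There are constants $C_B$ and $C_\delta$, independent of $\pi$ and $\ve$, with $C_B$ also independent of $\delta$, such that for $0<\ve\le\delta$, $g\in B$ and $\xi\in\H_\pi$
\begin{enumerate}
\item $\|(1-\Pi_\delta)W\|\le C_\delta$;
\item $\|\Pi_\delta(W_g-W)\xi\|\le C_B\sqrt\delta\,\|W\xi\|$;
\item $\|W\pi(g)\xi\|\le C_B\|W\xi\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x>\delta$ we have $(\ve+x)^{-N/2}\le C_\delta(1+x)^{-q}$, so (1) follows from Lemma~\ref{upper} and the finiteness of $m$. By (\ref{move}),
$$(W_g\xi)(\ell)=\sum_iu_i\otimes(\ve+D_\ell)^{-N/2}\tau_\ell(g)(\bar u_i\otimes\xi).$$
Now apply Lemma~\ref{sobolev} to each vector $\bar u_i\otimes\xi$. This gives (3) at once. It gives (2) because $\ve+D_\ell\le2\delta$ on the range of $\Pi_\delta$.
\end{proof}

\begin{proposition}\label{large}
Let $(\pi_k)$ be a sequence in $\widehat G$ whose cluster points lie in $L$, let $\ve_k\to0$, and put $W_k=W_{\ve_k,\pi_k}$, $M_k=W_k^*W_k$. Then for all $a\in C^*(G)$ and $t\ge1$
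$$\lim_{k\to\infty}\|\pi_k(a)(t+M_k)^{-1}\|=0 .$$
\end{proposition}

\begin{proof}
We regard a positive functional $\omega$ on $C^*(G)$ also as a positive definite function, and put
$$\Phi_\ve(\omega)=\int_L\sum_i\int_GK_\ve(g)\,\overline{\langle\pi_\ell(g)u_i,u_i\rangle}\,\omega(g)\,dg\,d\mu(\ell).$$
If $\omega=\omega_\xi$ is the coefficient of a vector $\xi\in\H_\pi$, then $\Phi_\ve(\omega)=\|W_{\ve,\pi}\xi\|^2$. Hence $\Phi_\ve$ increases, as $\ve\downarrow0$, to a limit $\Phi$. Each inner integral is non-negative and weak$^*$ continuous in $\omega$. By Fatou's lemma, $\Phi_\ve$ is lower semicontinuous along weak$^*$ convergent sequences.

Let $I_L=\{a:\hat a|_L=0\}$. We claim that $\Phi(\omega)=\infty$ if $\omega\ne0$ and $\omega(I_L)=0$. Suppose first that $\omega=\omega_\xi$, where $\xi$ is a smooth unit vector of $\pi_{\ell_0}$ and $\ell_0\in L$. Since $(R^{-1}+x)^{-N}\ge cR^Ne^{-Rx}$ for $x\ge0$, Lemma~\ref{lower} and admissibility give, for large $R$,
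$$\Phi_{1/R}(\omega)\ge cR^N\int_L\theta_R\,dm\ge cR^{N-b-(n+1)b}\to\infty .$$
If $\xi\ne0$ is not smooth, choose $f\in C_c^\infty(G)$ with $\xi'=\pi_{\ell_0}(f)\xi\neq0$. By Proposition~\ref{slow}(3), $\infty=\Phi(\omega_{\xi'})\le C\Phi(\omega_\xi)$. So the claim holds for pure states of $C^*(G)/I_L$. A general $\omega$ is an integral of these, by Choquet's theorem, and the claim follows by Tonelli's theorem and monotone convergence.

Now let $\zeta_k\in\H_{\pi_k}$ be unit vectors and $\eta_k=(t+M_k)^{-1}\zeta_k$. Then $\|\eta_k\|\le1$ and $\Phi_{\ve_k}(\omega_{\eta_k})=\|W_k\eta_k\|^2\le1$. Let $\omega$ be the weak$^*$ limit of a subsequence of $(\omega_{\eta_k})$. It vanishes on $I_L$ by (\ref{fell}). Monotonicity and semicontinuity give $\Phi_\ve(\omega)\le1$ for every $\ve$, so $\omega=0$. Hence $\|\pi_k(a)\eta_k\|^2=\omega_{\eta_k}(a^*a)\to0$.
\end{proof}

It remains to normalise $W$. We have no control over the spread of the spectrum of $M$, so we need a normalisation whose continuity does not depend on it.

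\begin{lemma}\label{normalise}
Let $W:\H\to\E$ be a bounded operator between Hilbert spaces, let $M=W^*W$, and let $s\ge0$ be such that $s+M$ is invertible. Define
$$V_s(W):\H\to L^2([s,\infty),\E),\qquad(V_s(W)\xi)(t)=W(t+M)^{-1}\xi .$$
Then $V_s(W)^*V_s(W)=M(s+M)^{-1}$. If $\gamma\le\frac12$ and $W'$ satisfies $\|(W'-W)\xi\|\le\gamma\|(s+M)^{1/2}\xi\|$ for all $\xi$, then
$$\|V_s(W')-V_s(W)\|\le3\gamma .$$
\end{lemma}

\begin{proof}
The first assertion follows from $\int_s^\infty(t+x)^{-2}dt=(s+x)^{-1}$. Put $E=W'-W$, $M'=W'^*W'$, $R_t=(t+M)^{-1}$ and $R'_t=(t+M')^{-1}$. Since $\|(s+M)^{1/2}\xi\|$ is the norm of the pair $(\sqrt s\,\xi,W\xi)$, the triangle inequality gives $\|(s+M)^{1/2}\xi\|\le2\|(s+M')^{1/2}\xi\|$. In particular $s+M'$ is invertible.

From $M'-M=W'^*E+E^*W$ and the resolvent identity we obtain
$$W'R_t'-WR_t=(1-W'R'_tW'^*)\,ER_t-(W'R'_tE^*)\,WR_t .$$
Here $0\le W'R_t'W'^*\le1$, and for $t\ge s$
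$$\|W'R'_tE^*\|=\|ER'_tW'^*\|\le2\gamma\,\|(s+M')^{1/2}R'_tW'^*\|\le2\gamma .$$
Therefore $\|(W'R'_t-WR_t)\xi\|\le3\gamma\|(s+M)^{1/2}R_t\xi\|$. We square this and integrate, using $\int_s^\infty(s+M)R_t^2\,dt=1$.
\end{proof}

\begin{theorem}\label{control}
Let $L\subset\widehat G$ be closed and let $\mu$ be an admissible measure on $L$. Let $(\pi_k)$ be a sequence in $\widehat G$ whose cluster points lie in $L$, and let $\ve_k>0$ tend to $0$. Then for every $a\in C^*(G)$
$$\lim_{k\to\infty}\|\pi_k(a)-\nu_{\ve_k,\pi_k}(\hat a|_L)\|=0 .$$
\end{theorem}

\begin{proof}
All the maps involved are contractions, so we may take $a=f\in C_c^\infty(G)$ with $\|f\|_{L^1}\le1$. Let $B$ be the support of $f$. We drop the index $k$ from $\pi$, $W$ and $M$, and write $R_t=(t+M)^{-1}$. The field $\hat f|_L$ acts on $\E$ as $\rho(f)$.

\emph{Step 1. For each fixed $t\ge1$, $\|R_tW^*\rho(f)WR_t\|\to0$.} Let $\zeta_k$ be unit vectors and $\eta=R_t\zeta_k$. The norm of an operator is at most twice its numerical radius, so it suffices to show that $\langle\rho(f)W\eta,W\eta\rangle\to0$. The vectors $\eta$, $W\eta$ and $M\eta$ have norm at most $1$. By Proposition~\ref{large}, $\|\pi(a')\eta\|\to0$ for every $a'\in C^*(G)$.

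Fix $\delta>0$ and let $v_i=\pi_\ell(f)^*u_i$. By (\ref{move}),
$$\|\rho(f)(1-\Pi_\delta)W\eta\|^2\le C_\delta\int_L\sum_i\big\langle(1+D_\ell)^{-N}(\bar v_i\otimes\eta),\bar v_i\otimes\eta\big\rangle\,d\mu(\ell).$$
Each term equals $\langle\pi(F)\eta,\eta\rangle$ for the integrable function $F(g)=K_1(g)\overline{\langle\pi_\ell(g)v_i,v_i\rangle}$, and so tends to $0$. It is bounded by $\|v_i\|^2$, and $\int_L\sum_i\|v_i\|^2d\mu\le p(f)^2m(L)$ by Lemma~\ref{upper}. By dominated convergence, $\|\rho(f)(1-\Pi_\delta)W\eta\|\to0$.

For large $k$, Proposition~\ref{slow}(2) gives $\|\Pi_\delta\rho(f)W\eta-\Pi_\delta W\pi(f)\eta\|\le C_B\sqrt\delta$. Finally
$$\langle\Pi_\delta W\pi(f)\eta,W\eta\rangle=\langle\pi(f)\eta,M\eta\rangle-\langle(1-\Pi_\delta)W\pi(f)\eta,W\eta\rangle\to0$$
by Proposition~\ref{slow}(1). Thus $\limsup|\langle\rho(f)W\eta,W\eta\rangle|\le C_B\sqrt\delta$, and $\delta$ is arbitrary.

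\emph{Step 2.} Fix $\delta$ with $\gamma:=C_B\sqrt\delta\le\frac12$. For large $k$ and $g\in B$, Proposition~\ref{slow} gives
$$\|(W_g-W)\xi\|^2\le\gamma^2\|W\xi\|^2+4C_\delta^2\|\xi\|^2\le\gamma^2\|(s+M)^{1/2}\xi\|^2,$$
where $s=\max(1,4C_\delta^2/\gamma^2)$ does not depend on $k$. Let $V=V_s(W)$. Since $V_s(W_g)=\rho(g)^{-1}V\pi(g)$, Lemma~\ref{normalise} shows that $\|\rho(g)V-V\pi(g)\|\le3\gamma$ for $g\in B$. As $V^*V=1-sR_s$, it follows that
$$\|V^*\rho(f)V-\pi(f)\|\le3\gamma+s\|R_s\pi(f)\| ,$$
and the last term tends to $0$ by Proposition~\ref{large}. On the other hand
$$\nu_{\ve_k,\pi_k}(\hat f|_L)=V^*\rho(f)V+\int_1^sR_tW^*\rho(f)WR_t\,dt .$$
The integrand has norm at most $1$, so the integral tends to $0$ by Step 1. Hence $\limsup\|\pi_k(f)-\nu_{\ve_k,\pi_k}(\hat f|_L)\|\le3\gamma$, and we let $\delta\to0$.
\end{proof}

In particular the maps $\nu_{\ve_k,\pi_k}$ are asymptotically multiplicative on $C^*(G)/I_L$, like the almost homomorphisms of \cite{LT}.

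\begin{definition}
Choose an admissible measure on each closed subset of $\widehat G$. Let $D(G)$ be the space of bounded Borel fields $A$ of compact operators on $\widehat G$ such that
$$\lim_{k\to\infty}\|A(\pi_k)-\nu_{1/k,\pi_k}(A|_L)\|=0$$
for every properly convergent sequence $(\pi_k)$, where $L$ is its limit set.
\end{definition}

For $L=\emptyset$ the condition says that $A$ vanishes at infinity. We can now state the main theorem of this section.

\begin{theorem}\label{main}
For every connected, simply connected nilpotent Lie group $G$, the space $D(G)$ is a $C^*$-algebra which does not depend on the chosen measures, and the Fourier transform is an isomorphism of $C^*(G)$ onto $D(G)$.
\end{theorem}

\begin{proof}
The Fourier transform is an isometric $*$-homomorphism. It takes values in $D(G)$ by Theorem~\ref{control}. Conversely, let $A\in D(G)$ and $a\in C^*(G)$. Then $A-\hat a\in D(G)$, and since the maps $\nu_{1/k,\pi_k}$ are contractions, (\ref{dini}) holds. By Lemma~\ref{crit}, $A$ is a Fourier transform.
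\end{proof}

\begin{example}
For $G=\R^n$ and a character $x$ we have $D_y=|x-y|^2$, so that
$$\nu_{\ve,x}(A)=\frac{\int_LA(y)\,(\ve+|x-y|^2)^{-N}d\mu(y)}{1+\int_L(\ve+|x-y|^2)^{-N}d\mu(y)} .$$
For the Heisenberg group, let $L$ be the set of characters $u$ and let $\pi$ have central character $e^{i\lambda z}$. Then
$$\Psi(A)=\int_LA(u)\,(\ve+\lambda^2+H_{\lambda,u})^{-N}d\mu(u),$$
where $H_{\lambda,u}$ is the harmonic oscillator with Planck constant $|\lambda|$ centred at $u$. Its ground state is a coherent state. The map of \cite{LT} integrates $A(u)$ against the projections onto such states.
\end{example}

\noindent\textbf{Question.} Is there a closed formula of this kind for exponential Lie groups? Our proof does not cover them, since it uses the polynomial bound of Lemma~\ref{lower} and the estimate (H2).

\section{The $C^*$-algebra of a finitely generated nilpotent group $\Gamma$}

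Let $S$ be a finite symmetric generating set of $\Gamma$ and let $B_R$ be the ball of radius $R$ for the word length. By the theorem of Bass and Guivarc'h, $|B_R|$ is comparable to $R^Q$ for $R\ge1$, where $Q$ is an integer. In this section constants may depend on $\Gamma$ and $S$, but not on any representation. Hilbert spaces need not be separable.

\subsection{Weak containment on balls}

\begin{definition}
For non-zero unitary representations $\pi$, $\sigma$ of $\Gamma$ and $R\ge1$, we write $\pi\prec_R\sigma$ if
$$\|\pi(f)\|\le\|\sigma(f)\|+\tfrac12\|f\|_{C^*(\Gamma)}\qquad\text{for all $f$ supported in }B_R .$$
A \emph{$\delta$-embedding} of $\pi$ into $\sigma$ is an isometry $V:\H_\pi\to\H_\sigma\otimes\K$, for some Hilbert space $\K$, such that $\|(\sigma(s)\otimes1)V-V\pi(s)\|\le\delta$ for all $s\in S$.
\end{definition}

For a word $\alpha=(s_1,\dots,s_j)$ in $S$ let $|\alpha|=j$ and $\partial^\alpha=(s_1-1)\cdots(s_j-1)\in\mathbb C\Gamma$.

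\begin{lemma}\label{bump}
For every $R\ge1$ there is a probability measure $k$ on $B_{R/2}$ with $\|k*\partial^\alpha\|_{\ell^1}\le C_{|\alpha|}R^{-|\alpha|}$ for all $\alpha$.
\end{lemma}

\begin{proof}
Let $F$ be the free nilpotent Lie group, of the same step as $\Gamma$, on generators $Y_s$, $s\in S$. The elements $\exp Y_s$ generate a lattice $\Gamma_0$, which is a free nilpotent group and maps onto $\Gamma$ by $\exp Y_s\mapsto s$. Word length on $\Gamma_0$ is comparable to a homogeneous norm on $F$.

Take $\chi\ge0$ in $C_c^\infty(F)$ with $\chi(1)>0$ and with small support. Dilate it by the factor $R$ and restrict it to $\Gamma_0$. The result is supported in the ball of radius $R/2$, and its sum is comparable to $R^{Q_0}$, where $Q_0$ is the homogeneous dimension of $F$. A difference of order $j$ is an average of horizontal left invariant derivatives of order $j$. It is therefore $O(R^{-j})$, and it is non-zero at $O(R^{Q_0})$ points. We normalise this function and push it forward to $\Gamma$.
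\end{proof}

\begin{theorem}\label{rate}
\begin{enumerate}
\item For every $0<\theta<1$ there is a constant $C_\theta$ such that, whenever $\pi\prec_R\sigma$, there is a $C_\theta R^{-\theta}$-embedding of $\pi$ into $\sigma$.
\item There is a constant $C$ such that every $\delta$-embedding $V$ of $\pi$ into $\sigma$ satisfies
$$\|(\sigma(f)\otimes1)V-V\pi(f)\|\le CR\delta\,\|f\|_{C^*(\Gamma)}$$
for $R\ge1$ and $f$ supported in $B_R$. In particular $\pi\prec_R\sigma$ if $\delta\le1/(2CR)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $k$ be as in Lemma~\ref{bump}. To a state $\varphi$ of $C^*(\Gamma)$ we attach the density matrix
$$T_\varphi=\big(\sqrt{k(g)k(h)}\,\varphi(g^{-1}h)\big)_{g,h\in B_{R/2}} .$$
For a matrix $0\le x\le1$, the element $f_x=\sum_{g,h}\sqrt{k(g)k(h)}\,x_{hg}\,g^{-1}h$ is a positive contraction in $C^*(\Gamma)$. It is supported in $B_R$, and $\varphi(f_x)=\tr(T_\varphi x)$.

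Let $\varphi$ be a state of $\pi(C^*(\Gamma))$, and let $\psi$ range over the states of $\sigma(C^*(\Gamma))$. The hypothesis gives $\tr(T_\varphi x)\le\max_\psi\tr(T_\psi x)+\frac12$. By the minimax theorem one $\psi$ serves for all $x$, which means that $T_\varphi-T_\psi$ has trace norm at most $1$. The Powers--St\o rmer inequality \cite{PS} bounds $\|T_\varphi^{1/2}-T_\psi^{1/2}\|_{HS}^2$ by this trace norm. Hence $\tr(T_\varphi^{1/2}T_\psi^{1/2})\ge\frac12$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{overlap}
\frac1{4|B_R|}\le\tr(T_\varphi T_\psi)=\sum_g\kappa(g)\,\varphi(g)\,\psi(g^{-1}),\qquad\kappa=k^**k .
\end{equation}
The trace is affine in $\varphi$ and in $\psi$. By the minimax theorem again, one $\psi$ satisfies (\ref{overlap}) for all $\varphi$. Choose a unit vector $\Omega\in\H_\sigma\otimes\ell^2$ whose coefficient is within $1/(8|B_R|)$ of $\psi$ on $B_R$. We write $\sigma$ for all multiples of $\sigma$.

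For $f\in\mathbb C\Gamma$ define
$$W[f]\xi=\sum_gf(g)\,\sigma(g)^{-1}\Omega\otimes\pi(g)\xi,\qquad\xi\in\H_\pi .$$
Then $\|W[f]\|\le\|f\|_{\ell^1}$ and $\sigma(s)^{-1}W[f]\pi(s)=W[f*s]$. For a unit vector $\xi$, (\ref{overlap}) gives
$$\|W[\kappa]\xi\|\ge|\langle W[\kappa]\xi,\Omega\otimes\xi\rangle|\ge cR^{-Q}.$$
Choose an integer $j$ with $(1-\theta)j\ge Q$ and put
$$W\xi=\big(R^{\theta|\alpha|}\,W[\kappa*\partial^\alpha]\xi\big)_{|\alpha|\le j},\qquad W_s=\sigma(s)^{-1}W\pi(s).$$
The components of $W_s-W$ with $|\alpha|<j$ are $R^{-\theta}$ times distinct components of $W$. Those with $|\alpha|=j$ have norm at most $CR^{\theta j-j-1}\le CR^{-Q-1}$, by Lemma~\ref{bump}. Since $\|W\xi\|\ge cR^{-Q}\|\xi\|$, we obtain
$$\|(W_s-W)\xi\|\le CR^{-\theta}\|W\xi\|,\qquad s\in S .$$
The operator $M=W^*W$ is invertible, so $V=V_0(W)$ is an isometry. If $CR^{-\theta}\le\frac12$, then $V$ is a $3CR^{-\theta}$-embedding by Lemma~\ref{normalise}. Otherwise it is trivially a $4CR^{-\theta}$-embedding.

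(2) Put $E_g=\sigma(g)^{-1}V\pi(g)-V$. Then $\|E_g\|\le2R\delta$ for $g\in B_{2R}$, and
$$\sigma(f)V-V\pi(f)=\frac1{|B_R|}\sum_{g\in B_{2R},\ h\in B_R}f(gh^{-1})\,\sigma(g)(E_h-E_g)\pi(h)^{-1}.$$
The sum containing $E_h$ and the sum containing $E_g$ are each the product of a row of operators, the scalar matrix $(f(gh^{-1}))$ and a column of operators. That matrix is a corner of the regular representation of $f$. The norm is therefore at most $4R\delta\,(|B_{2R}|/|B_R|)^{1/2}\|f\|_{C^*(\Gamma)}$.
\end{proof}

The passage from embeddings to unitaries uses a shift argument which goes back to \cite{HR}; see also \cite{GS}. We write $\pi^\infty$ for the countable multiple of $\pi$.

\begin{corollary}
Let $\pi$ and $\sigma$ be separable representations of $\Gamma$ such that
$$\big|\,\|\pi(f)\|-\|\sigma(f)\|\,\big|\le\tfrac12\|f\|_{C^*(\Gamma)}\qquad\text{for all $f$ supported in }B_R .$$
Then for $0<\theta<1$ there is a unitary $U$ with $\|U\pi^\infty(s)U^*-\sigma^\infty(s)\|\le10\,C_\theta R^{-\theta}$ for all $s\in S$.
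\end{corollary}

\begin{proof}
Replace $\pi$ and $\sigma$ by their countable multiples and put $\delta=C_\theta R^{-\theta}$. The space $\K$ constructed above is separable, so there is a $\delta$-embedding $V:\H_\pi\to\H_\sigma$. The projection $P=VV^*$ satisfies $\|[P,\sigma(s)]\|\le2\delta$. Hence the unitary
$$(\xi,\eta_1,\eta_2,\dots)\mapsto\big(V\xi+(1-P)\eta_1,\ P\eta_1+(1-P)\eta_2,\ \dots\big)$$
intertwines $\pi\oplus\sigma^\infty\simeq\pi\oplus\sigma$ and $\sigma^\infty\simeq\sigma$ within $5\delta$ on $S$. In the same way $\pi\oplus\sigma$ is within $5\delta$ of $\pi$.
\end{proof}

The characters of $\mathbb Z$ show that no exponent $\theta>1$ is possible. We do not know whether $\theta=1$ is always allowed.

\subsection{A $C^*$-condition}

Let $\mathcal P$ be the primitive ideal space of $C^*(\Gamma)$. Its points are closed \cite{MR}. For each $P\in\mathcal P$ choose an irreducible representation $\pi_P$ with kernel $P$. For a closed set $L$ and a bounded field $A$ on $\mathcal P$, put $\sigma_L=\bigoplus_{P\in L}\pi_P$ and $A_L=\bigoplus_{P\in L}A(P)$.

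Let $(P_k)$ be properly convergent. Its limit set $L$ is not empty, since $\mathcal P$ is quasi-compact. Inequality (\ref{fell}) holds here too, and the balls are finite. So there are numbers $R_k\to\infty$ with $\pi_{P_k}\prec_{R_k}\sigma_L$ for large $k$. For each such sequence we fix the embeddings $V_k$ of $\pi_{P_k}$ into $\sigma_L$ constructed in Theorem~\ref{rate}, with $\theta=\frac12$.

\begin{definition}
Let $D(\Gamma)$ be the space of bounded fields $A$ on $\mathcal P$, with $A(P)\in\pi_P(C^*(\Gamma))$, such that $A$ and $A^*$ both satisfy
$$\lim_{k\to\infty}\|(A_L\otimes1)V_k-V_kA(P_k)\|=0$$
for every properly convergent sequence $(P_k)$ with limit set $L$.
\end{definition}

\begin{theorem}\label{discrete}
For every finitely generated nilpotent group $\Gamma$, the Fourier transform is an isomorphism of $C^*(\Gamma)$ onto $D(\Gamma)$.
\end{theorem}

\begin{proof}
The defining condition passes to sums, products and uniform limits, so $D=D(\Gamma)$ is a $C^*$-algebra. By Theorem~\ref{rate} it contains $C^*(\Gamma)$, which we identify with its Fourier transform. Since the $V_k$ are isometries, $\limsup\|A(P_k)\|\le\|A\|_L$ for every $A\in D$.

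Let $\tau$ be an irreducible representation of $D$. As in Lemma~\ref{crit}, the last inequality shows that there is a minimal closed set $F$ with $\|\tau(A)\|\le\|A\|_F$ for all $A\in D$. The kernel of $\tau$ is prime, so $F$ is not the union of two proper closed subsets. Prime ideals of a separable $C^*$-algebra are primitive, so $F$ is the closure of a point, that is, $F=\{P\}$. Thus every pure state of $D$ has the form $A\mapsto\varphi(A(P))$, where $\varphi$ is a pure state of the simple algebra $\pi_P(C^*(\Gamma))$. Its restriction to $C^*(\Gamma)$ is pure and determines $P$ and $\varphi$. The states of $D$ with a given pure restriction form a closed face. By the Krein--Milman theorem, a pure state of $D$ is therefore the only state of $D$ with its restriction to $C^*(\Gamma)$.

Apply Theorem~\ref{rate}(1) with $\pi=\sigma=\sigma_{\mathcal P}$ and $R=1,2,\dots$, and put
$$\nu_R(A)=V^*(A_{\mathcal P}\otimes1)V=\int_0^\infty(t+M)^{-1}W^*(A_{\mathcal P}\otimes1)W(t+M)^{-1}dt .$$
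By the definition of $W$, the operators $M$ and $W^*(A_{\mathcal P}\otimes1)W$ are finite linear combinations of the $\pi(g)$. So $\nu_R$ is a unital positive map from $D$ into $C^*(\Gamma)$, and $\nu_R(a)\to a$ for $a\in C^*(\Gamma)$.

Let $\omega$ be a pure state of $D$. Every cluster point of $(\omega\circ\nu_R)$ agrees with $\omega$ on $C^*(\Gamma)$, and hence equals $\omega$. So for self-adjoint $A\in D$ the bounded sequence $\nu_R(A)$ converges to $A$ on all pure states. By Rainwater's theorem \cite{Rai}, a bounded sequence which converges to an element on the extreme points of the dual unit ball converges to it weakly. As $C^*(\Gamma)$ is weakly closed in $D$, we conclude that $A\in C^*(\Gamma)$.
\end{proof}

\begin{thebibliography}{LiRo}

\bibitem[BT]{BT} Beigi, S.; Tomamichel, M. Lower bounds on error exponents via a new quantum decoder. IEEE Trans. Inform. Theory \textbf{70} (2024).

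\bibitem[BBL]{BBL} Belti\c t\u a, I.; Belti\c t\u a, D.; Ludwig, J. Fourier transforms of $C^*$-algebras of nilpotent Lie groups. Int. Math. Res. Not. (2017), no. 3, 677--714. arXiv:1411.3254.

\bibitem[CE]{CE} Choi, M.-D.; Effros, E. G. The completely positive lifting problem for $C^*$-algebras. Ann. of Math. \textbf{104} (1976), 585--609.

\bibitem[CG]{CG} Corwin, L. J.; Greenleaf, F. P. Representations of nilpotent Lie groups and their applications, Part I. Cambridge University Press, 1990.

\bibitem[Di]{Di} Dixmier, J. $C^*$-algebras. North-Holland, 1977.

\bibitem[F]{F} Folland, G. B. Subelliptic estimates and function spaces on nilpotent Lie groups. Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem[FS]{FS} Folland, G. B.; Stein, E. M. Hardy spaces on homogeneous groups. Princeton University Press, 1982.

\bibitem[Ga]{Ga} Gao, L. Continuous perturbations of noncommutative Euclidean spaces and tori. arXiv:1605.06846.

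\bibitem[GS]{GS} Gerhold, M.; Shalit, O. Dilation distance and the stability of ergodic commutation relations. arXiv:2406.05864.

\bibitem[GL]{GL} G\"unther, J.-K.; Ludwig, J. The $C^*$-algebras of connected real two-step nilpotent Lie groups. arXiv:1409.5635.

\bibitem[HR]{HR} Haagerup, U.; R\o rdam, M. Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation. Duke Math. J. \textbf{77} (1995), 627--656.

\bibitem[LiRo]{LiRo} Lipsman, R. L.; Rosenberg, J. The behavior of Fourier transforms for nilpotent Lie groups. Trans. Amer. Math. Soc. \textbf{348} (1996), 1031--1050.

\bibitem[LR]{LR} Ludwig, J.; Regeiba, H. $C^*$-algebras with norm controlled dual limits and nilpotent Lie groups. J. Lie Theory \textbf{25} (2015), 613--655.

\bibitem[LT]{LT} Ludwig, J.; Turowska, L. The $C^*$-algebras of the Heisenberg group and of thread-like Lie groups. Math. Z. \textbf{268} (2011), 897--930. arXiv:0904.3400.

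\bibitem[MR]{MR} Moore, C. C.; Rosenberg, J. Groups with $T_1$ primitive ideal spaces. J. Funct. Anal. \textbf{22} (1976), 204--224.

\bibitem[P1]{P1} Pedersen, N. V. On the infinitesimal kernel of irreducible representations of nilpotent Lie groups. Bull. Soc. Math. France \textbf{112} (1984), 423--467.

\bibitem[P2]{P2} Pedersen, N. V. Matrix coefficients and a Weyl correspondence for nilpotent Lie groups. Invent. Math. \textbf{118} (1994), 1--36.

\bibitem[PS]{PS} Powers, R. T.; St\o rmer, E. Free states of the canonical anticommutation relations. Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem[Rai]{Rai} Rainwater, J. Weak convergence of bounded sequences. Proc. Amer. Math. Soc. \textbf{14} (1963), 999.

\bibitem[Ran]{Ran} Ransford, T. J. A short elementary proof of the Bishop--Stone--Weierstrass theorem. Math. Proc. Cambridge Philos. Soc. \textbf{96} (1984), 309--311.

\bibitem[RL]{RL} Regeiba, H.; Ludwig, J. $C^*$-algebras with norm controlled dual limits and nilpotent Lie groups. Preprint version, arXiv:1309.6941.

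\bibitem[Sh]{Sh} Shepard, D. A two-dimensional interpolation function for irregularly-spaced data. Proc. 23rd ACM National Conference (1968), 517--524.

\bibitem[V]{V} Voiculescu, D. A non-commutative Weyl--von Neumann theorem. Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\end{thebibliography}
\end{document}
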